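\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Prescribing the spectral density and the Ihara zeta function of a Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integrable function on a compact interval, bounded below by a positive constant and with a logarithmic amount of regularity. We construct a Cayley graph of a solvable group whose spectral measure on that interval is exactly a multiple of $f\,dx$. The regularity condition is sharp up to the power of the logarithm.

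It follows that the analytic continuation of Ihara zeta functions of periodic graphs can behave arbitrarily. Any analytic function without zeros near an arc of the critical circle is, up to an integer power and a nonvanishing holomorphic factor, the continuation of a zeta function across that arc. Any closed subset of the arc is the exact set where some zeta function fails to continue.
\end{abstract}

\maketitle

\section{Introduction}
The Ihara zeta function of a finite graph is an Euler product over closed paths, and the determinant formula of Ihara and Bass~\cite{bass} shows that it is rational. Clair and Mokhtari-Sharghi~\cite{cms} and Grigorchuk and \.Zuk~\cite{gz:zeta} carried the definition over to infinite graphs with a cofinite group action. For a $(q+1)$-regular graph the zeta function is then a transform of the spectral measure of the adjacency operator. It is holomorphic inside the circle $\abs{u}=q^{-1/2}$, apart from two real slits.

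A functional equation or a Riemann hypothesis requires the function to be continued past this circle. In~\cite{clair}, Clair singled out the continuation as the basic open question of the subject, and carried it out for the square grid. There, as in the examples computed earlier, the answer is a multivalued function with finitely many singularities. One would like to know what replaces this picture for a general periodic graph.

Behind this lies an inverse problem: which measures are spectral measures of Cayley graphs? Few such measures have been computed, and~\cite{gnp} surveys them. Groups have been designed to give one atom a prescribed mass~\cite{austin,grab:turing,psz}, or to put a large amount of mass near one point~\cite{grab:density}. We know of no earlier result that prescribes the measure on an interval. It cannot be prescribed on the whole line, since its moments are integers.

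This paper solves the inverse problem on an interval, for positive densities with very little regularity. Theorem~\ref{thm:main} produces a simple, unweighted Cayley graph of a solvable group whose spectral measure satisfies
\[ d\mu = c\,f(x)\,dx \quad\text{on } J, \]
where the compact interval $J$ and the function $f$ are given and $c>0$ is a constant. The function may be any positive H\"older function. It may also have jumps, or integrable power singularities with arbitrary exponents. Theorem~\ref{thm:smooth} treats $C^4$ functions, for which the group is virtually torsion free.

Theorem~\ref{thm:zeta} draws the consequences for zeta functions. The continuation across an arc of the circle can fail on any prescribed closed set. When it succeeds, the function found on the other side is essentially arbitrary. For instance, there is a periodic graph whose zeta function continues to a power of the Riemann zeta function, times a factor with no zeros or singularities. Theorem~\ref{thm:fp} shows that computable smooth densities occur for finitely presented groups.

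Section~\ref{sec:graphs} reduces the problem to choosing the traces of the powers of a matrix. In Section~\ref{sec:smooth}, commutation relations are used to tune the $n$th trace over a range of size $n^{-7/2}$ with an error of about $16^{-n}$, and the errors are then moved out of $J$. Section~\ref{sec:rough} builds rough densities from narrow peaks, leaving a smooth remainder.

Several tools come from elsewhere. The groups of Section~\ref{sec:smooth} are modeled on P.~Hall's central extensions of wreath products~\cite{hall}. Moving rounding errors out of a band is the idea of noise shaping~\cite{gunturk}, and our dilations are the block encodings of quantum computing~\cite{gslw}. The use of a group to store a table of words goes back to Austin~\cite{austin}. Turing machines inside group rings, including a counter like the one in Section~\ref{sec:rough}, are due to Grabowski~\cite{grab:turing,grab:density}.

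\section{Definitions and earlier examples}
For a square matrix $H$ over $\Q[G]$, let $\Tr H$ be the sum of the coefficients of $1\in G$ in its diagonal entries. If $H$ is self-adjoint, its \emph{spectral measure} $\mu_H$ is the compactly supported measure on $\R$ with moments $\Tr H^n$. It does not change when $G$ is enlarged.

Let $G$ be torsion free and act freely on a connected $(q+1)$-regular graph $X$, with $v$ orbits of vertices and $e$ orbits of edges, both finite. The adjacency operator $A$ is a $v\times v$ matrix over $\Z[G]$. The zeta function is $Z(u)=\prod_\gamma(1-u^{\abs{\gamma}})^{-1}$, where $\gamma$ runs over the $G$-orbits of primitive cycles without backtracking. The determinant formula~\cite{cms,gil} states that
\begin{equation}\label{eq:ihara}
Z(u)^{-1}=(1-u^2)^{e-v}\exp\int\log(1-xu+qu^2)\,d\mu_A(x).
\end{equation}
Our graphs are Cayley graphs of groups $G\times K$ with $K$ finite, and we always take traces over $G$. Thus $\mu_A$ is $\abs{K}$ times the usual spectral measure, whose $n$th moment counts the closed walks of length $n$ at a vertex.

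\begin{Example}
If $G=\Z^d$, the series $\sum\Tr(A^n)z^n$ satisfies a linear differential equation with polynomial coefficients~\cite{bg}, so $Z$ continues with finitely many singularities. If $G$ is free, $Z$ is algebraic~\cite{kr}. For many other groups there is no such differential equation~\cite{gp,bm,bodart}.
\end{Example}

\begin{Example}
The lamplighter group has a Cayley graph whose spectral measure has a dense set of atoms~\cite{gz:lamp}. The right side of~\eqref{eq:ihara} then has a natural boundary. Other solvable groups have measures with logarithmic spikes~\cite{grab:density,kv}. So continuation can certainly fail, and our concern is the full range of possible behavior.
\end{Example}

Fix a compact interval $J$ for the rest of the paper.

\begin{Def}
A function $f$ on $J$ is \emph{realized} over a finitely generated group $G$ if some self-adjoint matrix $H$ with entries in $4\Z[G]$ has $d\mu_H=f\,dx$ on $J$.
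\end{Def}

By taking direct sums, a sum of realized functions is realized over the product of the groups.

Integrals, convolutions and Fourier coefficients on the circle are taken with respect to $d\theta/2\pi$. A unitary matrix $U$ over $\Q[G]$ has an even spectral measure on the circle, with Fourier coefficients $\Tr U^n$. If this measure has density $h$, then $M(U+U^*)$ has spectral density
\begin{equation}\label{eq:push}
\frac{h(\theta)}{\pi\sqrt{4M^2-x^2}},\qquad x=2M\cos\theta.
\end{equation}

\section{Passing from matrices to graphs}\label{sec:graphs}

\subsection{Unitary dilations}
Call a rectangular matrix over $\Q[G]$ \emph{dilatable} if it is a product of partial isometries with entries in $\Q[G]$. Products and direct sums of dilatable matrices are dilatable. So are averages, because
\[ \tfrac12(S+T)=V^*(S\oplus S\oplus T\oplus T)V,\qquad V^*=\tfrac12(1,1,1,1). \]

\begin{Lemma}\label{lem:dilate}
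If $T$ is square and dilatable, there is a unitary matrix $U$ over $\Q[G\times\Z]$ with $\Tr U^n=\Tr T^n$ for all $n\ge1$.
\end{Lemma}
\begin{proof}
A partial isometry $V$ is the upper left corner of the unitary matrix
\[ \begin{pmatrix}V&1-VV^*\\1-V^*V&V^*\end{pmatrix}. \]
Suppose $S_1,S_2$ are corners of unitaries $U_1,U_2$. Index the columns of $U_1$ by $I\sqcup I_1$ and the rows of $U_2$ by $I\sqcup I_2$, where $I$ is the index set summed over in $S_1S_2$. Extend $U_1$ by the identity on $I_2$ and $U_2$ by the identity on $I_1$. The product of the extensions has corner $S_1S_2$.

Hence $T$ is a corner of a unitary $U_0$. Put $U=U_0\diag(1,w)$, where the first block has the size of $T$ and $w$ generates $\Z$. A term of $\Tr U^n$ that uses an index in the second block carries a positive power of $w$, and so vanishes.
\end{proof}

The size of $U$, and a common denominator for its coefficients, depend only on the sizes and denominators of the factors of $T$. They will therefore be constant in each family of groups below.

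\subsection{Cayley graphs}
\begin{Lemma}\label{lem:cayley}
Let $H$ be a self-adjoint matrix with entries in $4\Z[G]$, where $G$ is finitely generated. There are a finite solvable group $K$, an integer $c\ge1$, and a connected simple Cayley graph of $G\times K$ with $\mu_A=c\mu_H$ on $J$. Its degree $q+1$ may be taken so large that $J\subset(-2\sqrt q,2\sqrt q)$.
\end{Lemma}
\begin{proof}
Let $H$ have size $k$. Let $K_0$ be the group of $k\times k$ matrices generated by the diagonal sign matrices and a cyclic permutation. Write $\sigma$ for its defining representation, and $\omega\in K_0$ for minus the identity. If $E_{ij}$ is a matrix unit, then $\pm2E_{ij}$ is a sum of two elements of $K_0$. So $\sigma$ is irreducible, and $H/2=\sigma(B_0)$ for some $B_0\in\Z[G\times K_0]$ with nonnegative coefficients.

Let $S$ be a finite symmetric generating set of $G$, and let $P$ be the central idempotent belonging to $\sigma$. Put
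\[ B=B_0+B_0^*+(1+\omega)\sum_{g\in S}g+m\Bigl(\abs{K_0}(1-P)+(k^2+1)\sum_{g\in K_0}g\Bigr). \]
Then $B=\sum b_gg$ is self-adjoint, the $b_g$ are nonnegative integers, and the support generates $G\times K_0$. Also $\sigma(B)=H$. In any other irreducible representation of $K_0$ the last term is a scalar which is at least $m$. For a large integer $m$, therefore, $\mu_B=k\mu_H$ on $J$.

Now remove loops and multiple edges. Let $C$ be an elementary abelian $2$-group of order $L>1+\sum b_g+\max_J\abs{x}$. For $g\ne1$ choose subsets $C_g=C_{g^{-1}}$ of $C$ of size $b_g$. Let $D_1,\dots,D_r$ be cyclic groups of order $2L$, where $r=L-1-b_1$. Set $K=K_0\times C\times\prod D_i$, and take the generating set
\[ \bigcup_{g\ne1}gC_g\ \cup\ (C\setminus1)\ \cup\ \bigcup_i(D_i\setminus1). \]

Decompose $A$ by the characters of $C\times\prod D_i$. A character which is trivial on $C$ and nontrivial on every $D_i$ gives the operator $B$. For any other character, the last two parts of the generating set contribute a scalar at distance at least $L$ from $b_1$. The first part has norm at most $\sum_{g\ne1}b_g$, so the spectrum misses $J$. Thus $c=k(2L-1)^r$. The degree is at least $L-1$, and $L$ may be as large as we like.
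\end{proof}

\section{Smooth densities}\label{sec:smooth}
This section proves the following theorem.

\begin{Thm}\label{thm:smooth}
Let $f$ be a positive $C^4$ function on $J$. Then a positive integer multiple of $f$ is realized over a torsion-free solvable group $G$. Consequently there are a finite solvable group $K$, an integer $c\ge 1$, and a Cayley graph of $G\times K$ with $d\mu_A=cf\,dx$ on $J$.
\end{Thm}

\subsection{The groups and a walk}
Let $\mathcal Q=\{(m,r)\in\Z^2: m,r\ge1\}$. The \emph{height} of a point of $\Z^2$ is the sum of its coordinates. Given $E\subset\mathcal Q$, consider pairs $(i,\varphi)$ with $i\in\Z$ and $\varphi:\Z^2\to\Z$ finitely supported. They form a group under
\[ (i,\varphi)(i',\varphi')=\Bigl(i+i'+\sum_{b-a\in\mathcal Q\setminus E}\varphi(a)\varphi'(b),\ \varphi+\varphi'\Bigr). \]
Let $G_E$ be the semidirect product of this group with $\Z^2=\langle t,s\rangle$, acting by translation. It is finitely generated, torsion free and solvable. Put $x_a=(0,\delta_a)$ and $x=x_0$. For $a\in\mathcal Q$, the elements $x_0$ and $x_a$ commute exactly when $a\in E$.

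Adjoin a central element $y$ of infinite order. Fix a sign $\sigma=\pm1$, and put
\[ y_\pm=\tfrac12(1\pm y),\qquad p=y_-^*y_-=1-y_+^*y_+,\qquad \xi_\sigma=\tfrac12(x+\sigma x^{-1}). \]
Define
\[
T_{E,\sigma}=\begin{pmatrix}
(1-p)t&\frac12y_-^*t&0&0\\
0&\frac12s&\frac12y_-s\xi_\sigma&0\\
0&0&(1-p)t^{-1}&\frac12y_-^*t^{-1}\\
\frac12y_-s^{-1}\xi_1&0&0&\frac12s^{-1}
\end{pmatrix}.
\]
This describes a walk with four states, which moves right, up, left and down in turn.

The matrix is dilatable. Indeed, it equals $V_0^*\diag(t,1,t^{-1},1)V_0+V_1^*BV_1$, where $V_0=\diag(y_+,0,y_+,0)$ and $V_1=\diag(y_-,1,y_-,1)$ satisfy $V_0^*V_0+V_1^*V_1=1$. Here $B$ is the average of $\diag(0,s,0,s^{-1})$ and the product of $\diag(t,s\xi_\sigma,t^{-1},s^{-1}\xi_1)$ with a cyclic permutation matrix.

The element $p$ has the arcsine distribution on $[0,1]$. Write
\[ I(k,l)=\frac1\pi\int_0^1p^{k-1/2}(1-p)^{l-1/2}\,dp, \]
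so that $\Tr p^k(1-p)^l=I(k,l)$. For $1\le r\le n-1$ put
\[ w_{n,r}=\frac n{32}\,16^{-r}\,I\bigl(4,4(n-r-1)\bigr). \]
The beta integral $I(4,l)$ is at most $1$, decreases with $l$, and has order $l^{-9/2}$. Hence, for some $c_0>0$,
\begin{equation}\label{eq:weights}
w_{n,1}\ge c_0n^{-7/2},\qquad w_{n,r}\le16w_{n,r+1},\qquad w_{n,n-1}\le n16^{-n}.
\end{equation}

\subsection{Counting closed walks}
\begin{Lemma}\label{lem:count}
For $n\ge1$,
\[ \Tr T_{E,\sigma}^{4n}=\sigma\sum_{r=1}^{n-1}w_{n,r}\mathbf 1_E(n-r,r)+\gamma_n. \]
The number $\gamma_n$ depends only on $\sigma$ and on the points of $E$ of height less than $n$. Moreover $\gamma_n=O(n^{-4})$, uniformly in $E$.
\end{Lemma}
\begin{proof}
Put $N=4n$ and expand the trace over closed sequences of $N$ states. Constant sequences contribute zero. Any other sequence goes around the cycle $1,2,3,4$ some number $j\ge1$ of times. By cyclicity of the trace we may assume that it begins at the start of a run of $1$'s, and multiply by $N/j$.

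The sequence then consists of $2j$ \emph{legs}. The $i$th leg takes $m_i\ge1$ steps from state $1$ or $3$, followed by $r_i\ge1$ steps from state $2$ or $4$. Its central factor is $p(1-p)^{m_i-1}2^{-r_i-1}$, and it ends at the point
\[ a_i=(m_1,r_1)-(m_2,r_2)+\dots\pm(m_i,r_i). \]
With $R=\sum r_i$, the contribution of the sequence is
\begin{equation}\label{eq:term}
\frac Nj\,I(2j,N-R-2j)\,2^{-R-2j}\,
\Tr\bigl(t^{m_1}s^{r_1}\xi_\sigma\,t^{-m_2}s^{-r_2}\xi_1\cdots\bigr).
\end{equation}
The last trace vanishes unless $a_{2j}=0$. In that case it is a signed average of the traces of the words $x_{a_1}^{e_1}\cdots x_{a_{2j}}^{e_{2j}}$ with $e_i=\pm1$. Such a word is trivial exactly when
\begin{equation}\label{eq:trivial}
\sum_{i:\,a_i=a}e_i=0\ \text{ for every }a,\qquad
\sum_{i<i',\ a_{i'}-a_i\in\mathcal Q\setminus E}e_ie_{i'}=0.
\end{equation}
In particular, every point among the $a_i$ must occur at least twice.

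Consecutive points are distinct, so $j=1$ contributes nothing. For $j=2$ we need $a_1=a_3$ and $a_2=a_4=0$, so all four legs have the same size $(n-r,r)$. Four of the sixteen words satisfy the first condition in~\eqref{eq:trivial}. They are commutators, and each has the sign $\sigma$. The trace in~\eqref{eq:term} is thus $\frac14\sigma\mathbf 1_E(n-r,r)$, and we obtain the stated sum. Let $\gamma_n$ be the total contribution from $j\ge3$.

\emph{Dependence on $E$.} Assume the first condition in~\eqref{eq:trivial}, and collect the terms of the second according to the pair $(a,b)=(a_i,a_{i'})$. Suppose that neither $a,b,a,b$ nor $b,a,b,a$ is a subsequence of $(a_i)$. After deleting the other points, the occurrences of one of $a,b$ are consecutive. Their exponents sum to zero, so the pair contributes zero.

Otherwise the closed walk travels between $a$ and $b$ at least four times. Each step changes the height by one, so $b-a$ has height at most $n$. Equality forces the height to be monotone on each of the four trips, and then $j=2$. So for $j\ge3$ only points of height less than $n$ matter.

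\emph{Size.} We may assume that $N$ is large. Bound the trace in~\eqref{eq:term} by $1$. We have $\sum_mp(1-p)^{m-1}\le1$. The sum of $\prod2^{-r_i-1}$ over all compositions $(r_i)$ of $R$ is at most $(3/4)^R$. The terms with $R>20\log N$ therefore total $O(N(3/4)^{20\log N})=O(N^{-4})$.

In the remaining terms $j\le10\log N$ and $N-R-2j\ge N/2$. Since $p^k(1-p)^{l/2}\le(2k/l)^k$ and $I(0,l/2)=O(l^{-1/2})$,
\[ I(2j,N-R-2j)\le C(8j/N)^{2j}N^{-1/2}. \]
Fix the $r_i$. The coincidences among the $a_i$ divide the indices into at most $j$ classes, and there are at most $j^{2j}$ such divisions. One class lies at the origin. The first coordinates of the other classes lie in $[-N,N]$ and determine the $m_i$. The sum $\sum m_i$ is a linear form in these coordinates, and must equal $N-R\ne0$. This leaves at most $(3N)^{j-2}$ choices.

Finally, the sum of $2^{-R-2j}$ over the $r_i$ is at most $1$. So the remaining terms total at most
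\[ CN^{-3/2}\sum_{3\le j\le10\log N}\Bigl(\frac{192j^4}N\Bigr)^j=O\bigl(N^{-9/2}\log^{12}N\bigr). \qedhere \]
\end{proof}

Take $32$ sets $E_i$, with $\sigma_i=1$ for half of them and $\sigma_i=-1$ for the rest. Apply Lemma~\ref{lem:dilate} to $\bigoplus T_{E_i,\sigma_i}$. This gives a unitary matrix $U$ over the torsion-free solvable group $\Z^2\times\prod G_{E_i}$. Put $\tau_n=\Tr U^{4n}$. For $n\ge1$,
\begin{equation}\label{eq:tau}
\tau_n=\sum_{r=1}^{n-1}d_{n,r}w_{n,r}+\gamma'_n,\qquad\abs{\gamma'_n}\le C_0n^{-4}.
\end{equation}
Here $\gamma_n'$ is determined by the points of the $E_i$ of height less than $n$. By choosing the points of height $n$, we can make the $d_{n,r}$ any integers in $[-16,16]$.

Every real $\eta$ with $\abs{\eta}\le w_{n,1}$ is within $n16^{-n}$ of such a sum $\sum d_{n,r}w_{n,r}$. To see this, choose the digits in order, keeping the remainder after the $r$th digit at most $w_{n,r}$ in absolute value. This is possible by~\eqref{eq:weights}.

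\subsection{Moving the errors}
Let $W=\{\theta:\abs{\cos\theta}\le1/10\}$.

\begin{Lemma}\label{lem:psi}
For each $n\ge0$ there is a real, even, smooth function $\psi_n$ on the circle which vanishes on $W$ and satisfies
\[ \hat\psi_n(m)=0\ \ (0\le m<n),\qquad\hat\psi_n(n)=1,\qquad\norm{\psi_n}_{C^4}\le C(n+1)^48^n. \]
\end{Lemma}
\begin{proof}
Choose a smooth even $\chi\ge0$ which vanishes on $W$ and equals $1$ on a set of normalized measure $4/5$. Give the real cosine polynomials of degree at most $n$ the norm $\norm P_\chi^2=\int P^2\chi$.

The Mahler measure $\mathcal M=\exp\int\log\abs P$ satisfies the standard inequalities $\abs{\hat P(n)}\le\mathcal M$ and $\norm P_\infty\le4^n\mathcal M$. Jensen's inequality on the set of measure $4/5$ gives $\mathcal M\le\norm P_\infty^{1/5}(2\norm P_\chi)^{4/5}$. Together these imply
\[ \mathcal M\le2\cdot4^{n/4}\norm P_\chi. \]

Let $P_n$ represent the functional $P\mapsto\hat P(n)$, so that $\int PP_n\chi=\hat P(n)$. Then $\norm{P_n}_\chi\le2\cdot4^{n/4}$, and hence $\norm{P_n}_\infty\le4\cdot8^n$. Take $\psi_0=\chi P_0$ and $\psi_n=2\chi P_n$ for $n\ge1$. Bernstein's inequality bounds the derivatives.
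\end{proof}

\begin{Lemma}\label{lem:ball}
The functions realized over torsion-free solvable groups include an open ball in $C^4(J)$.
\end{Lemma}
\begin{proof}
Choose $n_0\ge1$ so that
\begin{equation}\label{eq:n0}
(C_0+2)n^{-4}\le w_{n,1}\ \text{ for }n>n_0,\qquad\sum_{n>n_0}n16^{-n}\norm{\psi_n}_{C^4}\le1.
\end{equation}
The sets $E_i$ will have no points of height at most $n_0$. This fixes $\tau_0,\dots,\tau_{n_0}$. Put $h^\circ=\sum_{\abs n\le n_0}\tau_{\abs n}e^{in\theta}$.

Let $\varphi$ be a real even $C^4$ function. Starting from $h_{-1}=h^\circ+\varphi$, define
\[ h_n=h_{n-1}+\bigl(\tau_n-\hat h_{n-1}(n)\bigr)\psi_n. \]
Then $h_n=h^\circ+\varphi$ on $W$, and $\hat h_n(m)=\tau_m$ for $0\le m\le n$. The difference $h_{n_0}-h^\circ$ is a bounded linear function of $\varphi$. So there is $\delta>0$ such that $\norm{h_{n_0}-h^\circ}_{C^4}\le1$ whenever $\norm\varphi_{C^4}\le\delta$. Assume this bound on $\varphi$.

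For $n>n_0$ we choose $\tau_n$ as the recursion proceeds. Suppose that $\norm{h_{n-1}-h^\circ}_{C^4}\le2$. Then $\abs{\hat h_{n-1}(n)}\le2n^{-4}$. By~\eqref{eq:tau} and~\eqref{eq:n0}, the points of height $n$ can be chosen so that
\[ \abs{\tau_n-\hat h_{n-1}(n)}\le n16^{-n}. \]
This choice does not alter the earlier traces. The second part of~\eqref{eq:n0} keeps the induction going, and shows that $h_n$ converges in $C^4$. The limit has Fourier coefficients $\tau_n$, so it is the spectral density of $U^4$. It equals $h^\circ+\varphi$ on $W$.

Choose $M$, independent of the $E_i$, so that $H=M(U^4+U^{-4})$ has entries in $4\Z[G]$ and $J\subset[-M/5,M/5]$. A $C^4$ function on a closed subarc of $(0,\pi)$ extends to an even function on the circle with comparable norm. So by~\eqref{eq:push}, the densities of the matrices $H$ on $J$ fill a ball.
\end{proof}

\subsection{Reaching every positive function}
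\begin{Lemma}\label{lem:base}
Every positive $g\in C^4(J)$ is a $C^4$ limit of positive rational multiples of functions realized over $\Z$.
\end{Lemma}
\begin{proof}
Extend $g$ to a positive $C^4$ function on $\R$ which is constant near infinity. Let $\Phi$ be the inverse of $x\mapsto\int_0^xg$. Approximate $\sqrt{\Phi'}$ in $C^4$, on a large interval, by a polynomial $Q$ with rational coefficients. Put $R(y)=\int_0^yQ^2$. Then $R$ is an increasing bijection of $\R$, and $(R^{-1})'$ approximates $g$ in $C^4(J)$.

If $M$ is sufficiently divisible, then $R(M(t+t^{-1}))$ lies in $4\Z[t,t^{-1}]$. For large $M$ its spectral density on $J$ is
\[ \frac{(R^{-1})'(x)}{\pi\sqrt{4M^2-R^{-1}(x)^2}}. \]
Multiply by an integer nearest to $2\pi M$, and let $M\to\infty$.
\end{proof}

Now let $f$ be positive and $C^4$, and let $g_0$ be the center of the ball in Lemma~\ref{lem:ball}. Choose an integer $c_1\ge1$ with $c_1f-g_0>0$. By Lemma~\ref{lem:base}, there are positive integers $m,m'$ and a function $b$ realized over $\Z$ such that $g_1=c_1f-(m'/m)b$ lies in the ball. Then $mc_1f=mg_1+m'b$ is realized over a torsion-free solvable group. With Lemma~\ref{lem:cayley}, this proves Theorem~\ref{thm:smooth}.

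\section{Rough densities}\label{sec:rough}
Extend a function $f\ge0$ on $J$ by zero, and put $f_{[h]}(x)=\inf_{\abs{y-x}<h}f(y)$. The next theorem is the main result of the paper.

\begin{Thm}\label{thm:main}
Let $f$ be integrable on $J$ and bounded below there by a positive constant. Suppose that
\begin{equation}\label{eq:modulus}
\int\bigl(f-f_{[h]}\bigr)\,dx=O\bigl(\abs{\log h}^{-50}\bigr)\qquad(h\to0).
\end{equation}
Then some connected simple Cayley graph of a finitely generated solvable group has spectral measure equal to $cf\,dx$ on $J$, for a rational $c>0$.
\end{Thm}

The integral in~\eqref{eq:modulus} decays like a power of $h$ for H\"older functions, for functions of bounded variation, and for $\abs{x-x_0}^{\alpha-1}$ with $\alpha>0$.

\subsection{A machine in a group ring}
Consider the six unit quaternions $(1\pm2\mathbf i)/\sqrt5$, $(1\pm2\mathbf j)/\sqrt5$, $(1\pm2\mathbf k)/\sqrt5$ as elements of $SU(2)$. A \emph{gate} is a product of two of them, or one of the matrices
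\[ -1,\qquad0,\qquad\diag(1,0),\qquad\diag(1,z), \]
where $z$ is a real indeterminate. Gates have entries in $\Q(i)[z]$, so they may also be viewed as $4\times4$ matrices over $\Q[z]$. We write $\det_4$ for the determinant in this second sense.

A \emph{necklace} of length $N$ is an orbit of size $N$ under cyclic rotation of binary words of length $N$. For large $N$ there are at least $2^N/2N$ of them. For $L\ge1$ put
\[ N=3^L,\qquad\ell=10N(3N-1),\qquad w_L=4^{-L-2}2^{-N}. \]

\begin{Lemma}\label{lem:machine}
For each $L\ge1$ and each necklace $\nu$ of length $N$, let $\Lambda_\nu(z)$ be any product of $N$ gates. There is a unitary matrix $U$ over the rational group ring of a finitely generated solvable group such that
\begin{equation}\label{eq:machine}
\sum_{n\ge1}\Tr(U^n)\frac{z^n}n=-\frac12\sum_Lw_L\sum_\nu\log\det\nolimits_4\bigl(1-z^\ell\Lambda_\nu(z)\bigr)
\end{equation}
as formal power series. The size of $U$ and a common denominator for it can be chosen independently of the $\Lambda_\nu$.
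\end{Lemma}
\begin{proof}
Label the gates $g_\chi(z)$, with repetitions, by the characters $\chi$ of a fixed finite elementary abelian $2$-group $V$. Let the trivial character label the zero gate. Assign a character $\chi_a$ to each binary word $a$, in such a way that the successive rotations of a word in $\nu$ label the successive factors of $\Lambda_\nu$. Give all other words the trivial character.

\emph{The machine.} There are two tapes indexed by $\Z$, each with a head at cell $0$; moving a head means shifting its tape. The \emph{clock} tape has symbols $\#,0,1,2$, and the \emph{address} tape has symbols $0,1$. Both carry the uniform product measure. The machine also has a mode, $\mathsf L$ or $\mathsf R$, and a sweep number $i\in\{1,\dots,10\}$, taken modulo $10$.

In one step the clock head moves left or right according to the mode. The mode and the symbol now under the head then change as follows:
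\[
\begin{array}{lll}
(\mathsf L,2)\to(\mathsf L,0),\quad&(\mathsf L,d)\to(\mathsf R,d+1)\ \ (d=0,1),\quad&(\mathsf L,\#)\to(\mathsf R,\#),\\
(\mathsf R,0)\to(\mathsf R,0),&(\mathsf R,\#)\to(\mathsf L,\#).
\end{array}
\]
In the two remaining cases the step is undefined. Call the second rule a \emph{tick} and the third an \emph{overflow}. At a tick, the address head moves right if $i$ is odd and left if $i$ is even. If $i=9$, the two cells between which it moves are also interchanged. At an overflow, $i$ increases by one. The right sides of the rules are distinct, so the step map is injective and measure preserving.

A run which returns to its starting configuration, with no net motion of the heads, must use both modes. So it passes through $(\mathsf L,\#)$. Almost surely there is a next $\#$ to the left, say after $L$ digits, and the clock then counts in base three on these digits. A \emph{sweep}, from just after one overflow to just after the next, has $N-1$ ticks and $2\sum_{k=0}^L3^{L-k}=3N-1$ steps.

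During a sweep the address head crosses a word $a=a_1\cdots a_N$. A \emph{round} of ten sweeps brings the head back and replaces $a$ by $a_2\cdots a_Na_1$. Thus each necklace gives a cycle of $\ell$ disjoint cylinder sets of configurations, each of measure $w_L$.

\emph{The group.} Identify pairs of bits with $\beta\in\{0,1,2,3\}$. The affine maps $\lambda_\beta:x\mapsto4x+\beta$ generate a free monoid inside a metabelian group $\Delta=\langle\lambda_0,\dots,\lambda_3\rangle$. For a word of length $N\ge2$, put $\lambda(a)=\lambda_{a_1a_2}\lambda_{a_2a_3}\cdots\lambda_{a_{N-1}a_N}$. These elements and their inverses are all distinct and nontrivial.

Let $\mathcal N$ be generated by a central involution $\epsilon$ together with the following involutions:
\begin{itemize}
\item a pair with commutator $\epsilon$ for each bit of each tape, a clock cell counting as two bits;
\item elements $x_{g,v}$ for $g\in\Delta$ and $v\in V$, with $[x_{g,v},x_{g\lambda(a),v}]=\epsilon$ whenever $\chi_a(v)=-1$.
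\end{itemize}
All other pairs commute. Then $\mathcal N$ is a central extension, by $\langle\epsilon\rangle\cong\Z/2$, of the $\mathbb F_2$-vector space with these involutions as a basis. The shifts of the two tapes and the left translations of $\Delta$ act on it. The group $G=\mathcal N\rtimes(\Z^2\times\Delta)$ is finitely generated and solvable.

We work in the summand $\frac12(1-\epsilon)\Q[G]$, whose identity has trace $\frac12$. There each pair of the first kind generates $M_2(\Q)$. The summand is the tensor product of two algebras, and its normalized trace is the product trace. One algebra is generated by $\Delta$ and the $x_{g,v}$. The other is generated by the shifts and by all rational matrices acting on finitely many tape cells. In the latter, a partial permutation of the contents of finitely many cells, followed by a shift, has trace zero unless the shift is trivial. If the shift is trivial, its normalized trace is the measure of its set of fixed points.

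\emph{The matrix.} Let $P_\chi$ be the orthogonal projection of $\Q^V$ onto the line spanned by $\chi$. On $\Q^V\otimes\Q^4$ put
\[ \mathbf x=\diag(x_{1,v})_{v\in V}\otimes1,\qquad\mathbf g(z)=\sum_\chi P_\chi\otimes g_\chi(z). \]
Give each step of the machine a weight. In sweeps $1$ to $8$, a tick across the pair of bits $\beta$ has weight $\lambda_\beta$ when moving right and $\lambda_\beta^{-1}$ when moving left. The overflows ending these sweeps have weight $\mathbf x$, except that the one ending sweep $4$ has weight $\mathbf x\mathbf g(z)$. The overflow ending sweep $10$ has weight $P_1\otimes1$. All other weights are $1$.

Let $T(z)$ be composition with the step map, multiplied by the weight, and zero where the step is undefined. By the previous paragraph it is a matrix over $\Q[G][z]$. The trace of $T(z)^n$ is half the integral, over the configurations returning after $n$ steps, of the trace of the product of the weights.

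The product of the weights in sweeps $1$ to $4$, apart from $\mathbf g(z)$, is
\[ \bigl(\lambda(a)\mathbf x\lambda(a)^{-1}\mathbf x\bigr)^2=\diag\bigl(\chi_a(v)\bigr)\otimes1=:D_a. \]
Sweeps $5$ to $8$ give $D_a$ as well. Since $D_a$ interchanges the characters $1$ and $\chi_a$, a round has weight
\[ D_a\,\mathbf g(z)\,D_a\,(P_1\otimes1)=P_1\otimes g_{\chi_a}(z). \]
This vanishes if $a$ is not in a necklace. It also vanishes if $L=0$, when $D_a=1$. The cycle belonging to $\nu$ has weight $P_1\otimes\Lambda_\nu(z)$. Summing over the $\ell$ starting points of each cycle and over its repetitions, we find that $\sum_nz^n\Tr(T(z)^n)/n$ equals the right side of~\eqref{eq:machine}.

It remains to remove $z$ from $T(z)$. The matrix $T=T(1)$ is a partial isometry, because the step map is injective and every weight is a partial isometry at $z=1$. Also $T(z)=T(1-\Pi+z\Pi)$ for a rational projection $\Pi$. This projection selects the configurations with $(\mathsf R,\#)$ and $i=5$, and the subspace on which $\mathbf g(z)$ acts by $z$. The matrix
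\[ T'=\begin{pmatrix}T&0\\0&1\end{pmatrix}\begin{pmatrix}1-\Pi&\Pi\\\Pi&0\end{pmatrix} \]
is dilatable, and the Schur complement of the lower right block of $1-zT'$ is $1-zT(z)$. The formal expression $\Tr\log$ is additive on products, so $\Tr\log(1-zT')=\Tr\log(1-zT(z))$. Now apply Lemma~\ref{lem:dilate} to $T'$. The $\Lambda_\nu$ enter only through the relations of $G$, which proves the last assertion.
\end{proof}

\subsection{One narrow peak}
The next lemma uses the spectral gap argument of~\cite{hrc}.

\begin{Lemma}\label{lem:gates}
There is $\kappa\in(0,1)$ with the following property. If $N$ is large and $\abs{\alpha_0}=\abs{\beta_0}\le\frac12$, then some product of $N$ gates, as a $2\times2$ matrix, has rank at most one and trace $\alpha+\beta z$ with $\abs{\alpha-\alpha_0}+\abs{\beta-\beta_0}\le2^{-\kappa N}$.
\end{Lemma}
\begin{proof}
For $g,g'\in SU(2)$, the matrix $\diag(1,0)\,g\diag(1,z)\,g'$ has rank at most one and trace $g_{11}g'_{11}+g_{12}g'_{21}z$. Choose $s$ with $\sin s\cos s=\abs{\alpha_0}$. Let $g'$ have first column $(\sin s,\cos s)$, and let $g$ have first row $(e^{i\arg\alpha_0}\cos s,\ e^{i\arg\beta_0}\sin s)$. The trace is then $\alpha_0+\beta_0z$.

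Lubotzky, Phillips and Sarnak~\cite{lps} proved that the average of the six rotations defined by our quaternions has norm at most $\sqrt5/3$ on the mean zero functions in $L^2(S^2)$. Every irreducible representation of $SO(3)$ occurs in $L^2(S^2)$, so the same bound holds on $SO(3)$. If two balls in $SO(3)$ have equal volume greater than $(5/9)^n$, it follows that some product of $2n$ of the rotations carries one to meet the other.

Since $\pm1$ are gates, every element of $SU(2)$ is therefore within $O((5/9)^{n/3})$ of a product of $n+1$ gates. Approximate $g$ and $g'$ with $n=\lfloor N/3\rfloor$, and pad with identity gates.
\end{proof}

For $\abs\alpha+\abs\beta<1$ define
\[ K_{\alpha,\beta}(\theta)=2\re\frac{\ell\alpha z^\ell+(\ell+1)\beta z^{\ell+1}}{1-\alpha z^\ell-\beta z^{\ell+1}},\qquad z=e^{i\theta}. \]
If $\Lambda_\nu$ has rank at most one and trace $\alpha+\beta z$, its determinant in~\eqref{eq:machine} is the product of $1-\alpha z^\ell-\beta z^{\ell+1}$ and the polynomial with conjugate coefficients. Its contributions to the traces $\Tr U^n$ are then the Fourier coefficients of
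\begin{equation}\label{eq:contribution}
\tfrac12w_L\bigl(K_{\alpha,\beta}(\theta)+K_{\alpha,\beta}(-\theta)\bigr).
\end{equation}

A cycle with $\beta=0$ would produce $\ell$ equally sharp peaks. Taking $\abs\alpha=\abs\beta$ broadens all of them but one.

\begin{Lemma}\label{lem:peak}
Let $\ell$ be large and $1<1/\rho\le1+\ell^{-4}$. Then $K_{\rho/2,\rho/2}=\mathcal P_r+K'$, where $\mathcal P_r=\sum_nr^{\abs n}e^{in\theta}$ is a Poisson kernel with $\rho\le r<1$, and $\norm{K'}_{C^4}=O(\ell^{21})$.
\end{Lemma}
\begin{proof}
Put $Q(z)=z^\ell(1+z)/2$. The $\ell+1$ solutions $\zeta$ of $Q(\zeta)=1/\rho$ all have $\abs\zeta>1$, and
\[ K_{\rho/2,\rho/2}(\theta)=\sum_\zeta2\re\frac{e^{i\theta}}{\zeta-e^{i\theta}}. \]
One solution $1/r$ lies in $(1,1/\rho]$, and it contributes $\mathcal P_r-1$.

Suppose a solution has $\abs\zeta\le1+\ell^{-4}$. Then $\abs{1+\zeta}\ge2\abs\zeta^{-\ell}\ge2-2\ell^{-3}$, so
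\[ \abs{1-\zeta}^2=2+2\abs\zeta^2-\abs{1+\zeta}^2=O(\ell^{-3}). \]
On a disk of radius $O(\ell^{-3/2})$ about $1$ we have $Q'=\ell(1+o(1))$, so $Q$ is injective there. Hence $\zeta=1/r$, and this solution is simple. Each of the other $\ell$ solutions has $\abs\zeta>1+\ell^{-4}$, and contributes $O(\ell^{20})$ to the $C^4$ norm.
\end{proof}

\subsection{Adding the peaks}
We now prove Theorem~\ref{thm:main}. Let $f\ge a>0$ on $J$, and put $F=\max(f,a)$ on $\R$. Then $F-F_{[h]}\le f-f_{[h]}$. Set $h_L=2^{-\kappa N/55}$, with $N=3^L$ as before. Let $g_L$ be the convolution of $F_{[h_L]}$ with a fixed smooth probability density, rescaled to have support in $[-h_L/4,h_L/4]$. Then
\[ a\le F_{[5h_L/4]}\le g_L\le F_{[3h_L/4]}. \]
For large $L$ we have $h_L\le h_{L-1}/2$, and so $f_L=g_L-g_{L-1}\ge0$. By~\eqref{eq:modulus}, for any large $L_0$,
\begin{equation}\label{eq:decomp}
F=g_{L_0}+\sum_{L>L_0}f_L\ \text{ a.e.},\qquad\norm{f_L}_{L^1}=O(N^{-50}),\qquad\norm{f_L}_{C^7}=O(h_L^{-8}).
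\end{equation}

Let $k$ be the size of the matrix $U$ in Lemma~\ref{lem:machine}. Fix a multiple $M$ of four times its denominator, so large that $(-M,M)$ contains the supports of the $f_L$ and
\begin{equation}\label{eq:M}
\frac{k+1}{\pi\sqrt{4M^2-x^2}}<a\qquad(x\in J).
\end{equation}
Let $m_L$ be the function supported in $(0,\pi)$ for which $\theta\mapsto2M\cos\theta$ takes $m_L\,d\theta/2\pi$ to $f_L\,dx$. It satisfies the same bounds as $f_L$.

Place $\lfloor\norm{f_L}_{L^1}/w_L\rfloor$ atoms of mass $w_L$ at successive quantiles $\phi$ of $m_L\,d\theta/2\pi$. The distribution functions of the two measures then differ by at most $w_L$. The number of atoms is $O(N^{-50}4^L2^N)$, which is less than $2^N/2N$ for large $L$. So each atom can be given its own necklace.

Put $\rho=1-h_L^9$ and $K=K_{\rho/2,\rho/2}$. For the atom at $\phi$, choose $\Lambda_\nu$ by Lemma~\ref{lem:gates}, with
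\[ \alpha_0=\tfrac12\rho e^{-i\ell\phi},\qquad\beta_0=\tfrac12\rho e^{-i(\ell+1)\phi}. \]
Note that $K_{\alpha_0,\beta_0}(\theta)=K(\theta-\phi)$. Set $\Lambda_\nu=0$ for all unused necklaces, and for all $L\le L_0$.

Write the sum over the atoms at level $L$ as
\[ \sum w_LK_{\alpha,\beta}=m_L+\varepsilon_L. \]
We estimate $\varepsilon_L$ in $C^4$ by three comparisons.
\begin{enumerate}
\item Where $\abs\alpha+\abs\beta\le1-h_L^9/2$, the derivatives of $K_{\alpha,\beta}(\theta)$ of order at most five in $(\theta,\alpha,\beta)$ are $O(\ell^6h_L^{-54})$. The errors in $\alpha,\beta$ are at most $h_L^{55}$, and also $w_L\le h_L^{55}$. Replace $(\alpha,\beta)$ by $(\alpha_0,\beta_0)$ and integrate by parts in $\phi$. This shows that the sum differs from $K*m_L$ by $O(\ell^6h_L)$.
\item By Lemma~\ref{lem:peak}, $K*m_L$ differs from $\mathcal P_r*m_L$ by $O(\ell^{21}N^{-50})=O(N^{-8})$.
\item The difference between $\mathcal P_r*m_L$ and $m_L$ is at most
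\[ (1-r)\sum_n\abs n^5\abs{\hat m_L(n)}=O\bigl(h_L^9\norm{m_L}_{C^7}\bigr)=O(h_L). \]
\end{enumerate}
All three bounds are summable over $L$. Choose $L_0$ so that $\varepsilon=\sum_{L>L_0}\varepsilon_L$ has $C^4$ norm at most $1$.

By~\eqref{eq:contribution}, the spectral density of $U$ is the even part of $k+\varepsilon+\sum_{L>L_0}m_L$. By~\eqref{eq:push} and~\eqref{eq:M}, the matrix $M(U+U^*)$ therefore realizes $b+\sum_{L>L_0}f_L$, where $b\in C^4(J)$ and $\abs b<a$.

The function $g_{L_0}-b$ is positive and $C^4$ on $J$. By Theorem~\ref{thm:smooth}, $c(g_{L_0}-b)$ is realized over a solvable group for some integer $c\ge1$. Adding $c$ copies of $M(U+U^*)$ and using~\eqref{eq:decomp}, we realize $cf$. Lemma~\ref{lem:cayley} now completes the proof of Theorem~\ref{thm:main}.

\section{Applications to the zeta function}

\subsection{Crossing the circle}
From now on $J=[-1,1]$. Put $z=qu+1/u$. This maps the lower half of the disk $\abs u<q^{-1/2}$ onto the upper half plane. It maps
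\[ \Omega'=\{u:\ \im u<0,\ \abs u>q^{-1/2}\} \]
onto the lower half plane. Let $\mathcal A$ be the arc between these two regions on which $-1<z<1$.

\begin{Thm}\label{thm:zeta}
Each of the following occurs for a connected regular simple graph with a free cofinite action of a torsion-free solvable group.
\begin{enumerate}
\item[(a)] Let $\Psi$ be any function holomorphic and nonzero near $[-1,1]$. Then $Z$ continues across $\mathcal A$, and on the far side
\[ Z(u)=Y(u)\,\Psi(qu+1/u)^c, \]
where $c$ is a positive integer and $Y$ is holomorphic and nonzero on all of $\Omega'$.
\item[(b)] Let $F\subset[-1,1]$ be any closed set. Then $Z$ is $C^\infty$ up to $\mathcal A$, and it continues analytically past $u\in\mathcal A$ exactly when $qu+1/u\notin F$.
\end{enumerate}
\end{Thm}
\begin{proof}
Take the graph given by Theorem~\ref{thm:smooth} for a positive $C^\infty$ function $f$, so that $d\mu_A=cf\,dx$ on $J$. Let $D_\pm(z)=\exp\int\log(z-x)\,d\mu_A(x)$ in the upper and lower half planes. These functions are holomorphic and nonzero. They extend smoothly, without zeros, to $(-1,1)$. On the lower half disk, \eqref{eq:ihara} reads
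\[ Z(u)=(1-u^2)^{v-e}u^{-v}D_+(z)^{-1}. \]
On $(-1,1)$ we have $\abs{D_+}=\abs{D_-}$ and $\arg D_\pm(x)=\pm\pi\mu_A((x,\infty))$.

If $Z$ continues past a point of $\mathcal A$, then $\arg D_+$ is real analytic at the corresponding $x$, and so is $f$. Conversely, suppose $f$ is real analytic at $x$. By the boundary relation and Morera's theorem, $Z$ continues past that point as
\begin{equation}\label{eq:cross}
(1-u^2)^{v-e}u^{-v}D_-(z)^{-1}\exp\Bigl(2\pi ic\int^zf\Bigr),
\end{equation}
for a suitable primitive of $f$.

By a theorem of Zahorski~\cite{zahorski}, every closed subset of $\R$ is the set where some $C^\infty$ function fails to be analytic. Adding a constant makes the function positive on $J$, and (b) follows.

For (a), write $\log\Psi$ as a Cauchy integral over a thin rectangle around $J$. Splitting the contour into its lower and upper halves gives $\log\Psi=g_++g_-$. Both terms are holomorphic near $J$. Moreover $g_+$ is holomorphic in the upper half plane, and $g_-$ in the lower. Put $g_+^*(z)=\overline{g_+(\bar z)}$, and define $f$ by
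\[ 2\pi if=\frac d{dz}\bigl(i\lambda z+g_+-g_+^*\bigr). \]
This function is real analytic on $J$, and positive there for large real $\lambda$. The exponential in~\eqref{eq:cross} is a constant multiple of
\[ \Psi(z)^c\exp\bigl(c(i\lambda z-g_--g_+^*)\bigr). \]
The second factor is holomorphic and nonzero in the whole lower half plane.
\end{proof}

The formula in (a) persists along any path in $\Omega'$ on which $\Psi$ can be continued. So zeros, poles, essential singularities, infinitely many branch points and natural boundaries can all be placed beyond the circle. The choice $\Psi(z)=\zeta(2-iz)$ gives a graph whose zeta function is meromorphic in $\Omega'$, with zeros corresponding exactly to those of the Riemann zeta function.

\subsection{Finite presentations}
\begin{Thm}\label{thm:fp}
Let $f$ be a positive $C^4$ function on $[-1,1]$ which is computable along with its first four derivatives. Then a Cayley graph of a finitely presented group has spectral measure proportional to $f\,dx$ on $[-1,1]$.
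\end{Thm}
\begin{proof}
Follow the proof of Theorem~\ref{thm:smooth}. The initial choices are finitely many integers and a rational polynomial. Take $\chi$ computable, and extend $\varphi$ to the circle using Taylor polynomials and a computable cutoff. Then the $\psi_n$ and the Fourier coefficients of $\varphi$ are uniformly computable.

The numbers $w_{n,r}$ and $\gamma_n'$ are given by finite sums involving only the earlier choices. Each digit $d_{n,r}$ need only be within $1$ of a computable number in $[-16,16]$, so it can be found by an algorithm. Thus the sets $E_i$ are decidable, and $G$ has solvable word problem.

By Higman's theorem~\cite{higman}, a finitely generated, recursively presented group embeds in a finitely presented group. Apply Lemma~\ref{lem:cayley} over this larger group.
\end{proof}

For example, $f(x)=2+\sum_{k\ge1}2^{-k^2}\cos(2^kx)$ is smooth, and it is nowhere analytic by Hadamard's gap theorem. For the resulting Cayley graph, the function~\eqref{eq:ihara} is smooth up to $\mathcal A$ and has $\mathcal A$ as a natural boundary.

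\subsection{Limits of the construction}
Neither hypothesis of Theorem~\ref{thm:main} can simply be dropped.

For amenable groups, self-adjoint integer matrices satisfy $\mu((0,h))=O(1/\abs{\log h})$; see~\cite{schick} and the discussion in~\cite{grab:density}. For $0<s<1$, the function $1+\abs x^{-1}(1-\log\abs x)^{-1-s}$ violates this bound, yet it satisfies~\eqref{eq:modulus} with $s$ in place of $50$. So the best exponent lies between $1$ and $50$.

If $f$ vanishes on two subintervals, the spectral mass between them is the trace of a projection in the reduced group $C^*$-algebra. For amenable groups such traces are rational, by the Baum--Connes conjecture~\cite{hk} and L\"uck's trace theorem~\cite{luck}. So two separated smooth bumps in the interior of $J$, whose masses have irrational ratio, cannot occur.

Our method does not reach singular continuous measures, because each scale in Section~\ref{sec:rough} uses its own share of the total mass. We do not know whether Lebesgue measure plus an arbitrary measure with a H\"older distribution function is, on an interval, a multiple of the spectral measure of a Cayley graph.

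\end{document}
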